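\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}[1]{\underline{E}#1}
\newcommand{\Fin}{\mathfrak{Fin}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sph}{\mathcal{S}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{defn}[proposition]{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Equivariant $K$-homology of even Coxeter groups\\ via Frobenius reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of S\'anchez-Garc\'\i a's theorem on the
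Bredon homology and equivariant $K$-homology of $\E{W}$, for $W$ an even
Coxeter group. Frobenius reciprocity provides bases of the representation
rings of the finite special subgroups which are preserved by induction. In
these bases the Bredon chain complex is a direct sum of chain complexes of
cones. The proof also exhibits projections which form a basis of
$K_0(C^*_r(W))$.
\end{abstract}

\section{Introduction}

Let $G$ be a discrete group and $\E{G}$ its classifying space for proper
actions. The conjecture of Baum and Connes \cite{BCH} predicts that the
assembly map
$$
  \mu_i\colon K_i^G(\E{G})\longrightarrow K_i(C^*_r(G))
$$
is bijective. Its source is approximated by the Bredon homology of $\E{G}$
with coefficients in the representation ring. Where the conjecture is known,
as it is for Coxeter groups, Bredon homology thus gives access to the
$K$-theory of the reduced $C^*$-algebra.

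A Coxeter system $(W,S)$ is \emph{even} if the order $m_{st}$ of $st$ is even
or infinite for all $s\neq t$ in $S$. S\'anchez-Garc\'\i a \cite[\S 8]{SG}
proved that the Bredon homology of such a group is concentrated in degree
zero, where it is free abelian of rank
\begin{equation}\label{eq:r}
  r=\sum_{U}\ \prod_{\{s,t\}\subset U}\frac{m_{st}}{2}\, .
\end{equation}
Here $U$ runs over the subsets of $S$ which generate a finite group, the
product is over the two-element subsets of $U$, and an empty product is $1$.
It follows that $K_0(C^*_r(W))\cong\Z^r$ and $K_1(C^*_r(W))=0$. His proof
filters the Davis complex by Coxeter cells and expresses the relative homology
of the filtration in terms of single cells. The cells of rank at most two are
handled by matrix reduction, and the others by a K\"unneth theorem for relative
Bredon homology.

In this article we replace all of these steps by one change of basis. Call an
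irreducible representation of a finite special subgroup essential if no Coxeter
generator of that subgroup acts as the identity. The representations induced
from essential ones form a basis of each representation ring involved, because
they are unitriangular with respect to the irreducible ones (Lemma
\ref{lem:basis}). The Bredon chain complex then falls apart into cones, one for
each essential representation, and $r$ is the number of cones (Theorem
\ref{thm:main} and Corollary \ref{cor:K}). The relative formula of
\cite[\S 5]{SG}, which holds for all Coxeter groups and all coefficients, is no
longer needed. It too can be read off from the chain complex, and we include
the proof (Theorem \ref{thm:cells}).

The right-angled case, $m_{st}\in\{2,\infty\}$, has been revisited several
times. Degrijse and Leary \cite{DeL} computed the equivariant $K$-cohomology.
Kasprowski, Li and L\"uck \cite{KLL}, and Raum and Skalski \cite{RS}, computed
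$K_*(C^*_r(W))$ with explicit generators. Both computations proceed by
induction over amalgamated products, using pairs of generators with
$m_{st}=\infty$, and an infinite even Coxeter group need not have such a pair.
The closest work to ours is \cite{KLL}, where retractions onto special subgroups
are organized into a Mackey module and used to obtain a splitting indexed by
cliques; see \cite{CD} for general acyclicity theorems on Mackey functors over
posets. The same retractions underlie Lemma \ref{lem:basis}, although we need
none of that theory. The idea of splitting a coefficient system on the Davis
chamber by means of an adapted basis appears, for group ring coefficients, in
the work of Davis, Dymara, Januszkiewicz and Okun \cite{DDJO}. Our
triangularity argument is modelled on the classical proof that the Young
permutation characters are a basis of the representation ring of a symmetric
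group \cite[\S 2.2]{JK}.

\section{Preliminaries}

We use \cite{MV} as a reference for this section.

\subsection{Bredon homology}

A \emph{Bredon module} for $G$ is a covariant functor $M$ from the category of
$G$-sets $G/H$, with $H$ finite, to abelian groups. The Bredon homology
$H^{\Fin}_*(X;M)$ of a proper $G$-CW-complex $X$ is computed by a chain complex
with one summand $M(G/H)$ for each orbit of cells, $H$ being the stabilizer of
a chosen representative. The differential is obtained by applying $M$ to the
cellular boundary. For a pair $(X,A)$ one divides by the complex of $A$. By
definition, $H^{\Fin}_*(G;M)=H^{\Fin}_*(\E{G};M)$.

The Bredon module $\RR$ sends $G/H$ to the complex representation ring $R(H)$,
the free abelian group on the irreducible representations of $H$. It sends the
projection $G/H\to G/L$, for $H\subset L$, to induction from $H$ to $L$.

\subsection{Equivariant $K$-homology}\label{sec:K}

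The equivariant Atiyah--Hirzebruch spectral sequence converges to
$K^G_{p+q}(\E{G})$. Its term $E^2_{p,q}$ is $H^{\Fin}_p(G;\RR)$ for $q$ even and
zero for $q$ odd. Hence, if $H^{\Fin}_p(G;\RR)=0$ for all $p>0$, then
\begin{equation}\label{eq:edge}
  K_0^G(\E{G})\cong H_0^{\Fin}(G;\RR)\, ,\qquad K_1^G(\E{G})=0\, ,
\end{equation}
the isomorphism being the edge map. If $H$ is the stabilizer of a vertex, the
composite
$$
  K_0(\C H)=R(H)\longrightarrow H_0^{\Fin}(G;\RR)\longrightarrow K_0^G(\E{G})
  \stackrel{\mu_0}{\longrightarrow}K_0(C^*_r(G))
$$
is induced by the inclusion $\C H\subset C^*_r(G)$, by naturality of the
assembly map. Coxeter groups have the Haagerup property \cite{BJS}, so for them
$\mu_0$ and $\mu_1$ are isomorphisms \cite{HK}.

\section{Coxeter groups and the Davis complex}

\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system with $S$ finite. Thus $W$ has generators
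$s\in S$ and defining relations $s^2=1$ and $(st)^{m_{st}}=1$, for $s\neq t$ and
$m_{st}<\infty$. The subgroup $W_T$ generated by $T\subset S$ is called
\emph{special}. The pair $(W_T,T)$ is a Coxeter system with the same numbers
$m_{st}$, and $W_T\cap S=T$ \cite[\S 5.5]{Hum}. We say that $T$ is
\emph{spherical} if $W_T$ is finite, and write $\Sph$ for the poset of
spherical subsets, including $\varnothing$.

\subsection{The Davis complex}

The \emph{Davis complex} $\Sigma$ is the simplicial complex whose vertices are
the cosets $wW_T$, with $w\in W$ and $T\in\Sph$, and whose simplices are the
chains of such cosets under inclusion. With the action by left multiplication,
it is a model for $\E{W}$ \cite[\S 12.3]{Dav}.

\begin{lemma}\label{lem:complex}
For any Bredon module $M$, the Bredon chain complex of $\Sigma$ is
\begin{equation}\label{eq:complex}
  C_k=\bigoplus_{\substack{T_0\subsetneq\dots\subsetneq T_k\\ T_i\in\Sph}}
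  M(W/W_{T_0})\, .
\end{equation}
Write $[x;T_0,\dots,T_k]$ for the element $x$ of the indicated summand, and $x'$
for the image of $x$ under the map induced by $W/W_{T_0}\to W/W_{T_1}$. Then,
for $k\ge1$,
$$
  \partial[x;T_0,\dots,T_k]=[x';T_1,\dots,T_k]
  +\sum_{i=1}^k(-1)^i\,[x;T_0,\dots,\widehat{T_i},\dots,T_k]\, .
$$
\end{lemma}

\begin{proof}
A coset $wW_T$ determines $W_T$, hence $T$, and translation does not change
$T$. If $w$ lies in the smallest coset of a chain, then the chain is the
translate by $w$ of a chain $W_{T_0}\subsetneq\dots\subsetneq W_{T_k}$. So each
orbit of simplices contains exactly one simplex of this last form. Its
stabilizer is $W_{T_0}$, which fixes it pointwise, and its faces are again of
the same form.
\end{proof}

\section{Relative Bredon homology of the Davis complex}

In this section, which is not used in the next, $(W,S)$ is arbitrary. For
$T\in\Sph$, the \emph{Coxeter cell} $C_{W_T}$ is the Davis complex of $(W_T,T)$.
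It is the barycentric subdivision of a convex polytope, and its boundary
$\partial C_{W_T}$ is spanned by the cosets other than $W_T$ itself
\cite[\S 7.3]{Dav}. Let $\Sigma_n\subset\Sigma$ be the union of the translates
of the Coxeter cells with $|T|\le n$, that is, the subcomplex spanned by the
cosets $wW_T$ with $|T|\le n$.

\begin{theorem}[{\cite[\S 5]{SG}}]\label{thm:cells}
For every Bredon module $M$ and all $i,n\ge0$,
$$
  H_i^{\Fin}(\Sigma_n,\Sigma_{n-1};M)\cong
  \bigoplus_{T\in\Sph,\ |T|=n}H_i^{\Fin}(C_{W_T},\partial C_{W_T};M)\, ,
$$
where on the right the group is $W_T$ and the coefficients are
$W_T/H\mapsto M(W/H)$.
\end{theorem}

\begin{proof}
The chain complex of $(\Sigma_n,\Sigma_{n-1})$ consists of the summands of
\eqref{eq:complex} with $|T_k|=n$. In this quotient the face which omits $T_k$
is zero, and the other faces retain $T_k$. The complex is therefore a direct
sum, indexed by the last term $T=T_k$. By Lemma \ref{lem:complex} applied to
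$(W_T,T)$, the part indexed by $T$ is the chain complex of
$(C_{W_T},\partial C_{W_T})$.
\end{proof}

\section{Bredon homology of even Coxeter groups}

From now on $(W,S)$ is even. For spherical subsets $U\subset T$, we write
$\Ind_U^T$ for induction from $W_U$ to $W_T$.

\begin{defn}
Let $U\in\Sph$. An irreducible complex representation $\pi$ of $W_U$ is
\emph{essential} if $\pi(s)\neq1$ for every $s\in U$. The set of isomorphism
classes of essential representations of $W_U$ is denoted by $\Ess(U)$.
\end{defn}

In particular, $\Ess(\varnothing)$ consists of the trivial representation of
the trivial group. We shall prove S\'anchez-Garc\'\i a's theorem in the
following form.

\begin{theorem}\label{thm:main}
Let $(W,S)$ be an even Coxeter system. Then $H_i^{\Fin}(W;\RR)=0$ for $i>0$, and
$H_0^{\Fin}(W;\RR)$ is free abelian of rank $r$, given by \eqref{eq:r}. A basis
is formed by the classes of the $0$-chains $[\pi;U]$, with $U\in\Sph$ and
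$\pi\in\Ess(U)$.
\end{theorem}

The first lemma provides the change of basis, and the second accounts for the
value of $r$.

\begin{lemma}\label{lem:basis}
For each $T\in\Sph$, the representations $\Ind_U^T\pi$, with $U\subset T$ and
$\pi\in\Ess(U)$, form a $\Z$-basis of $R(W_T)$.
\end{lemma}

\begin{proof}
Extend $\pi\in\Ess(U)$ to a representation $\tilde\pi$ of $W_T$ by letting
$T\setminus U$ act as the identity. This respects the defining relations: for
$s\in U$ and $t\notin U$ the word $(st)^{m_{st}}$ goes to $\pi(s)^{m_{st}}=1$,
since $m_{st}$ is even. Each $\tilde\pi$ is irreducible. Conversely, each
irreducible representation of $W_T$ equals $\tilde\pi$ for exactly one pair
$(U,\pi)$. Indeed, $U$ must be the set of generators which act non-trivially,
and $\pi$ the restriction to $W_U$; this restriction has the same image, so it
is irreducible.

Let $V\subset T$ and $\sigma\in\Ess(V)$. By Frobenius reciprocity, the
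multiplicity of $\tilde\sigma$ in $\Ind_U^T\pi$ is the multiplicity of $\pi$ in
$\tilde\sigma|_{W_U}$. It is zero unless $U\subset V$, because an element of
$U\setminus V$ acts trivially in $\tilde\sigma$ but not in $\pi$. If $U=V$, it
is $1$ for $\sigma=\pi$ and $0$ otherwise. Hence
$$
  \Ind_U^T\pi=\tilde\pi+\big(\text{a sum of terms $\tilde\sigma$ with
  $\sigma\in\Ess(V)$, $V\supsetneq U$}\big)\, .
$$
When the pairs $(U,\pi)$ are listed by increasing $|U|$, the matrix expressing
the $\Ind_U^T\pi$ in the basis of irreducible representations is thus
unitriangular.
\end{proof}

\begin{lemma}\label{lem:count}
For each $U\in\Sph$ we have $|\Ess(U)|=\prod_{\{s,t\}\subset U}m_{st}/2$.
\end{lemma}

\begin{proof}
A finite irreducible Coxeter system of rank at least three has some $m_{st}=3$
\cite[\S\S 2.7, 6.4]{Hum}. So $W_U$ is a direct product of special subgroups of
rank one or two, with $m_{st}=2$ for $s,t$ in different factors. The irreducible
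representations of a product are the tensor products of irreducible
representations of the factors, and such a tensor product is essential exactly
when all its factors are. Both sides of the formula are therefore
multiplicative, and we may assume that $|U|$ is $1$ or $2$.

In both cases the sign is the only essential representation of dimension one,
which settles $|U|=1$. A dihedral group of order $2m$, with $m$ even, has in
addition $m/2-1$ irreducible representations of dimension two. These are
essential, since a representation which kills a generator has cyclic image.
The total is $m/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $M=\RR$ in Lemma \ref{lem:complex}. By Lemma \ref{lem:basis}, the group
$C_k$ has the basis
$$
  [\Ind_U^{T_0}\pi;\,T_0,\dots,T_k]\, ,\qquad
  U\subset T_0\subsetneq\dots\subsetneq T_k\in\Sph\, ,\quad\pi\in\Ess(U)\, .
$$
Since $\Ind_{T_0}^{T_1}\Ind_U^{T_0}\pi=\Ind_U^{T_1}\pi$, the differential leaves
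the pair $(U,\pi)$ unchanged and acts on $(T_0,\dots,T_k)$ as the ordinary
simplicial boundary. Consequently
$$
  C_*\cong\bigoplus_{U\in\Sph}\ \bigoplus_{\pi\in\Ess(U)}
  C_*\big(|\Sph_{\ge U}|;\Z\big)\, ,
$$
where $|\Sph_{\ge U}|$ is the simplicial complex of chains of spherical subsets
containing $U$. This complex is a cone with apex $U$. Each summand thus has
homology $\Z$ in degree zero, generated by $[\pi;U]$, and no other homology. By
Lemma \ref{lem:count} there are $r$ summands.
\end{proof}

For $\pi\in\Ess(U)$, choose a minimal projection $p_\pi$ in the matrix summand
of $\C W_U$ corresponding to $\pi$. Its class in $K_0(\C W_U)=R(W_U)$ is $\pi$.
Theorem \ref{thm:main} and the facts recalled in Section \ref{sec:K} now give
the $K$-groups.

\begin{corollary}\label{cor:K}
If $(W,S)$ is even, then
$$
  K_0^W(\E{W})\cong K_0(C^*_r(W))\cong\Z^r\, ,\qquad
  K_1^W(\E{W})\cong K_1(C^*_r(W))=0\, .
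$$
The classes of the projections $p_\pi$, with $U\in\Sph$ and $\pi\in\Ess(U)$,
form a basis of $K_0(C^*_r(W))$.
\end{corollary}

\begin{remark}
If $W$ is right-angled, $\Ess(U)$ contains only the sign representation. Then
$r=|\Sph|$, as in \cite[\S 7]{SG}, and the projections $\prod_{s\in U}(1-s)/2$
are the basis found in \cite{KLL}. For the triangle group with labels $2,4,4$
we get $r=1+3+(1+2+2)=9$, in agreement with \cite[\S 9]{SG}.
\end{remark}

\begin{remark}
The vanishing of the higher homology uses evenness only once, to define
$\tilde\pi$. The hypothesis cannot simply be dropped: the triangle group with
labels $3,3,3$ has $H_1^{\Fin}(W;\RR)\cong\Z$ \cite[\S 9]{SG}.
\end{remark}

\end{document}
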